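\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gb}{\overline{\mathcal{G}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tt}{\widetilde{\mathcal{T}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Pa}{\mathcal{P}^r_n}
\newcommand{\Hk}{\mathbf{H}_{n,r}}
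\newcommand{\ZJM}{Z(\mathbf{H}_{n,r})^{\mathrm{JM}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\title[K-theory of the Gieseker variety via homogeneous ADHM data]
{K-theory of the Gieseker variety and the Jucys--Murphy center via
homogeneous ADHM data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Gieseker varieties and cyclotomic Hecke algebras}
The Gieseker variety $\G(n,r)$ parametrizes stable solutions of the ADHM
equation $[X,Y]+\gamma\delta=0$. It carries a tautological bundle $\V$ of rank
$n$ and a symplectic action of a torus $\T$ of rank $r+1$. Its fixed points are
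labelled by the $r$-multipartitions of $n$, and so are the simple modules of the
generic cyclotomic Hecke algebra $\Hk$. The weights of $\V$ at a fixed point are
the eigenvalues of the Jucys--Murphy elements $L_1,\dots,L_n$ on the module with
the same label.

\subsection{Main result}
Krylov, Paegelow and Shlykov \cite[Theorem A]{KPS} showed that this matching
comes from an isomorphism of algebras. Their result is the $K$-theoretic
counterpart of a theorem of Shan, Varagnolo and Vasserot \cite{SVV}. The purpose
of this paper is to give a simpler proof of it.

Let $\Bbbk$ be $\C$ or $\Z$, and put
$\R=\Bbbk[q^{\pm1},Q_1^{\pm1},\dots,Q_r^{\pm1}]$. All $K$-groups are tensored
with $\Bbbk$. The \emph{Jucys--Murphy center} $\ZJM$ is the $\R$-algebra of
symmetric polynomials in $L_1,\dots,L_n$.

\begin{thmA}[Theorem \ref{thm:main}]
There is an isomorphism of $\R$-algebras $K_\T(\G(n,r))\simeq\ZJM$ that takes
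$[\Lambda^k\V]$ to the elementary symmetric polynomial $e_k(L_1,\dots,L_n)$.
\end{thmA}

The theorem of \cite{KPS} is the case $\Bbbk=\C$. The same proof covers
$\Bbbk=\Z$.

\subsection{Relation to Kirwan surjectivity}
The ring of symmetric Laurent polynomials maps to both sides of Theorem A, and
it is not hard to see that the two maps have the same kernel. The difficulty is
\emph{Kirwan surjectivity}: the map to $K_\T(\G(n,r))$ must be shown to be onto,
without localizing $\R$.

In \cite{KPS} this is checked one fiber at a time. The non-abelian localization
theorem of Edidin and Graham \cite{EG} expresses each fiber through a fixed
locus. That locus is identified with the quiver variety of another quiver
\cite{DK}, to which the theorem of McGerty and Nevins \cite{MN} is applied. The
proof of the latter uses a modular compactification of an arbitrary quiver
variety, a resolution of its singularities, and Nakajima's theorem that the
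cohomology of a quiver variety is spanned by algebraic cycles.

We use none of these results. We homogenize the ADHM equation and obtain a
projective variety $\Gb\supset\G(n,r)$ of representations of a quiver with four
vertices. Schur's lemma shows that the graph of the inclusion is the zero scheme
of a section of an explicit vector bundle. The Koszul complex of this section
then gives a formula, \eqref{eq:formula} below, that expresses any equivariant
class through tautological ones.

The comparison of kernels is also shortened: it needs neither the localization
theorem for tori, nor the cellular structure of $\Hk$, nor the rank of its
center. Besides basic properties of $\G(n,r)$ and of equivariant $K$-theory, we
quote three classical results: the Bia{\l}ynicki-Birula decomposition, King's
construction of quiver moduli, and the seminormal form of Ariki and Koike.

\subsection{Sources of the method}
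Comparing the two algebras at the fixed points is the approach of \cite{KS} and
\cite{KPS}. Obtaining generators from a decomposition of the diagonal goes back
to Ellingsrud and Str{\o}mme \cite{ES}; see \cite{KW} for moduli of modules and
\cite[\S5.6]{CG} for $K$-theory. On $\G(n,r)\times\G(n,r)$ our complex and its
section are those of Nakajima \cite{Nak98}, and the framing is turned into a
vertex as in \cite{CB}.

The closest earlier argument is that of McGerty and Nevins \cite{MN}. The idea
of extending Nakajima's complex over a compactification by graded
representations is theirs, and they also use it to generate the non-equivariant
derived category. Our quiver is a cut-down version of their graded tripled
quiver. What we add is this small model, with a single framing vertex and a
lexicographic stability condition, for which every verification takes a few
lines. We then run the argument $\T$-equivariantly on $\G(n,r)$ itself, so that
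no reduction to other quiver varieties is needed.

\subsection{Relation to the center conjecture}
Hu, Mathas, Shi and Webster \cite[Theorem C]{HMSW} proved that $\ZJM$ becomes
the whole center once $q-1$ is inverted, and obtained the isomorphism with
$K$-theory over $\Z$ after the same inversion. Their work also takes the Kirwan
surjectivity of \cite{MN} as an input. We do not use their results.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and states the geometric facts that we
quote. Theorem A is proved in Section \ref{sec:main}, where we first compute the
two kernels and then establish surjectivity. Section \ref{sec:app} records the
case of the Hilbert scheme.

\section{Preliminaries}\label{sec:prelim}

Varieties are reduced quasi-projective schemes over $\C$, possibly reducible.
Fix $n,r\geq1$. Let $\Pa$ be the set of $r$-multipartitions of $n$ and put
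$N=|\Pa|$. A box $(a,b,c)$ of $\lambda\in\Pa$ lies in row $a$ and column $b$ of
the $c$-th component. Its \emph{residue} is $q^{b-a}Q_c\in\R$.

\subsection{Gieseker space}
Let $V=\C^n$, let $W=\C^r$ with basis $w_1,\dots,w_r$, and let $G=\GL(V)$. An
\emph{ADHM datum} is a quadruple $m=(X,Y,\gamma,\delta)$ with $X,Y\in\End V$,
$\gamma\colon W\to V$ and $\delta\colon V\to W$, such that
\[
[X,Y]+\gamma\delta=0 .
\]
It is \emph{stable} if no proper subspace of $V$ contains $\gamma(W)$ and is
preserved by $X$ and $Y$. Let $\mathbf M^{\mathrm{st}}\subset\mathbf M$ be the
varieties of stable data and of all data. The group $G$ acts by base change, and
\[
\G=\G(n,r):=\mathbf M^{\mathrm{st}}/G,\qquad
\V:=\mathbf M^{\mathrm{st}}\times^GV .
\]
The torus $\Tt=(\C^\times)^2\times(\C^\times)^r$ acts on $\mathbf M$, and hence
on $\G$ and $\V$, by
\[
(t_1,t_2,Q)\cdot m=(t_1X,\ t_2Y,\ \gamma Q^{-1},\ t_1t_2Q\delta),\qquad
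Q=\operatorname{diag}(Q_1,\dots,Q_r).
\]
Let $\T$ be the subtorus of elements $(q,q^{-1},Q)$, which we abbreviate to
$(q,Q)$. Its representation ring is $\R$. We use the following standard facts
\cite[Chapters 2, 3]{Nak99}, \cite[\S2]{NY}.

\begin{enumerate}
\item[(G1)] The map $\mathbf M^{\mathrm{st}}\to\G$ is a principal $G$-bundle.
The variety $\G$ is smooth of dimension $2nr$, and is projective over
$\G_0=\operatorname{Spec}\C[\mathbf M]^G$.
\item[(G2)] The $\Tt$-fixed points of $\G$ are given by the following data
$m_\lambda$, $\lambda\in\Pa$. The space $V$ has a basis $v_{a,b,c}$ indexed by
the boxes of $\lambda$, and
\[
Xv_{a,b,c}=v_{a+1,b,c},\quad Yv_{a,b,c}=v_{a,b+1,c},\quad
\gamma w_c=v_{1,1,c},\quad\delta=0,
\]
where vectors indexed by boxes outside $\lambda$ are zero.
\end{enumerate}

Let $\rho\in G$ multiply $v_{a,b,c}$ by $q^{b-a}Q_c$. Then
$(q,Q)\cdot m_\lambda=\rho^{-1}\cdot m_\lambda$, so $(q,Q)$ acts on the fiber of
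$\V$ at $m_\lambda$ by $\rho$. Thus
\begin{equation}\label{eq:weights}
\text{the $\T$-weights of $\V$ at $m_\lambda$ are the residues of the boxes of
$\lambda$.}
\end{equation}

\subsection{Equivariant $K$-theory, cells and quiver moduli}
For a $\T$-variety $M$, let $K_\T(M)$ and $K^\T(M)$ be the Grothendieck groups of
equivariant vector bundles and of equivariant coherent sheaves. We recall three
properties from \cite[Chapter 5]{CG}. The two groups agree if $M$ is smooth.
They equal $\R$ if $M$ is a linear representation. For a closed invariant subset
$D\subset M$, there is an exact sequence
\begin{equation}\label{eq:excision}
K^\T(D)\longrightarrow K^\T(M)\longrightarrow K^\T(M\setminus D)
\longrightarrow0 .
\end{equation}

\begin{thm}[{Bia{\l}ynicki-Birula \cite{BB73,BB76}; see also \cite[\S1]{HRV}}]
\label{thm:BB}
Let a torus act on a smooth variety $M$. Let $\nu$ be a cocharacter with
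finitely many fixed points, such that $\lim_{t\to0}\nu(t)m$ exists for every
$m\in M$. Then the attracting set of each fixed point is equivariantly
isomorphic to a linear representation of the torus. These sets can be numbered
$D_1,D_2,\dots$ so that every union $D_1\cup\dots\cup D_k$ is closed.
\end{thm}

Consider now a quiver, a dimension vector $\mathbf d$, and an integral linear
form $\theta$ on dimension vectors with $\theta(\mathbf d)=0$. A representation
of dimension $\mathbf d$ is \emph{$\theta$-stable} if $\theta(\dim S)>0$ for
every proper nonzero subrepresentation $S$. \emph{Schur's lemma} says that a
morphism $\phi$ between two such representations is zero or invertible.
Otherwise $\theta(\dim\ker\phi)$ and $\theta(\dim\im\phi)$ would be positive
numbers with sum $\theta(\mathbf d)=0$.

\begin{thm}[{King \cite{King}; see also \cite[\S3]{Rei}}]\label{thm:King}
Suppose that the quiver has no oriented cycles, and that $\theta(d)\neq0$ for
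all $0\leq d\leq\mathbf d$ other than $0$ and $\mathbf d$. Then the
$\theta$-stable representations form an open subset of the representation
space, and this subset is a principal bundle over a projective variety for the
group $\big(\prod_v\GL_{\mathbf d_v}\big)/\C^\times$.
\end{thm}

\section{The Jucys--Murphy center and K-theory of the Gieseker space}
\label{sec:main}

The representation ring of $G\times\T$ is
\[
\Sy=\R[u_1^{\pm1},\dots,u_n^{\pm1}]^{\mathfrak S_n}
=\R[e_1,\dots,e_n,e_n^{-1}],\qquad e_k=[\Lambda^kV].
\]
Let $\ev_\lambda\colon\Sy\to\R$ be evaluation at the $n$ residues of $\lambda$,
and let $\ev=(\ev_\lambda)_{\lambda\in\Pa}\colon\Sy\to\R^N$.

\subsection{Cyclotomic Hecke algebra}
The $\R$-algebra $\Hk$ is generated by elements $T_1,\dots,T_{n-1}$ that satisfy
the braid relations and by commuting elements $L_1,\dots,L_n$, subject to
\begin{gather*}
(T_k+1)(T_k-q)=0,\qquad T_kL_kT_k=qL_{k+1},\qquad
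T_kL_l=L_lT_k\quad(l\neq k,k+1),\\
(L_1-Q_1)\cdots(L_1-Q_r)=0 .
\end{gather*}

\begin{thm}[{Ariki--Koike \cite[\S3]{AK}; see also \cite{Mat}}]\label{thm:AK}
The algebra $\Hk$ is free over $\R$, and $\Hk\otimes_\R\Frac\R$ is semisimple
with simple modules indexed by $\Pa$. The module indexed by $\lambda$ has a
basis indexed by the standard tableaux of shape $\lambda$, and $L_k$ multiplies
each basis vector by the residue of the box containing $k$.
\end{thm}

The relations show that the $L_k$ are invertible. So there is an $\R$-algebra
homomorphism $\pi\colon\Sy\to\Hk$ given by $f\mapsto f(L_1,\dots,L_n)$.

\begin{prop}\label{prop:hecke}
We have $\ker\pi=\ker\ev$ and $\im\pi=\ZJM$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:AK}, the algebra $\Hk$ acts faithfully on the sum of the
simple modules, and $\pi(f)$ acts on the summand indexed by $\lambda$ as the
scalar $\ev_\lambda(f)$. This gives the kernel. In particular, $\pi(e_n)$ is a
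root of the polynomial $\prod_\lambda(u-\ev_\lambda(e_n))$, whose constant term
is a unit of $\R$. So $\pi(e_n)^{-1}$ is a polynomial in $\pi(e_n)$, which gives
the image.
\end{proof}

\subsection{Restriction to the fixed points}
Taking associated bundles defines an $\R$-algebra homomorphism
\[
\kappa\colon\Sy\to K_\T(\G),\qquad e_k\mapsto[\Lambda^k\V].
\]
Let $\iota^*\colon K_\T(\G)\to\R^N$ be restriction to the points $m_\lambda$. By
\eqref{eq:weights} we have $\iota^*\kappa=\ev$.

\begin{prop}\label{prop:kernel}
The $\R$-module $K_\T(\G)$ is free of rank $N$ and $\iota^*$ is injective. In
particular, $\ker\kappa=\ker\ev$.
\end{prop}

\begin{proof}
Up to the action of $G$, the cocharacter $t\mapsto(t,t,1)$ of $\Tt$ multiplies
all four matrices by $t$, so it contracts $\G_0$ to a point. The cocharacters
that contract $\G_0$ form an open cone, so one of them, $\nu$, has the same
fixed points on $\G$ as $\Tt$. Since $\G\to\G_0$ is proper, Theorem
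\ref{thm:BB} applies to $\nu$ and divides $\G$ into $N$ cells. By
\eqref{eq:excision} and induction, there is a surjection
$\varphi\colon\R^N\to K_\T(\G)$.

A partition is determined by the lengths of its diagonals, so a multipartition
is determined by its multiset of residues. The homomorphisms $\ev_\lambda$ are
therefore distinct, and by Dedekind's lemma they are linearly independent over
$\Frac\R$. Hence the image of $\ev=\iota^*\kappa$ has rank $N$, and so does the
image of $\iota^*\varphi\colon\R^N\to\R^N$. It follows that $\iota^*\varphi$ is
injective. Thus $\varphi$ is bijective and $\iota^*$ is injective.
\end{proof}

It remains to prove that $\kappa$ is surjective.

\subsection{Homogeneous ADHM data}
Consider the quiver with vertices $0,1,2,\infty$ that has three arrows $0\to1$,
three arrows $1\to2$, $r$ arrows $0\to\infty$ and $r$ arrows $\infty\to2$. It
has no oriented cycles. Put $U_0=U_1=U_2=\C^n$. A representation of dimension
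$\mathbf d=(n,n,n,1)$ is a tuple $p=(x,y,z,x',y',z',i,j)$ of linear maps
\[
\begin{tikzcd}[column sep=huge,row sep=small]
U_0\arrow[r,"{x,\,y,\,z}"]\arrow[dr,"j"'] &
U_1\arrow[r,"{x',\,y',\,z'}"] & U_2\\
& W\arrow[ur,"i"'] &
\end{tikzcd}
\]
A morphism $p_1\to p_2$ is a tuple $(\xi_0,\xi_1,\xi_2,\epsilon)$ with
$\xi_k\in\End U_k$ and $\epsilon\in\C$ that intertwines these maps, where
$\epsilon$ acts on $W$ as a scalar. The group in Theorem \ref{thm:King} is
$G'=\GL(U_0)\times\GL(U_1)\times\GL(U_2)$.

\begin{dfn}
The representation $p$ is a \emph{homogeneous ADHM datum} if
\begin{equation}\label{eq:rel}
x'z=z'x,\qquad y'z=z'y,\qquad x'y-y'x+ij=0 .
\end{equation}
\end{dfn}

Every ADHM datum $m$ gives a homogeneous one,
$\widehat m=(X,Y,1,X,Y,1,\gamma,\delta)$. Set
\[
\theta(d)=(n+1)^2\,[d_2-d_1]+(n+1)\,[d_1-d_0]+[d_0-nd_\infty].
\]
For $0\leq d\leq\mathbf d$, each square bracket has absolute value at most $n$,
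so $\theta(d)$ has the sign of the first nonzero bracket. In particular,
$\theta(d)=0$ exactly when $d=0$ or $d=\mathbf d$. By Theorem \ref{thm:King},
\[
\Gb:=\{\text{$\theta$-stable homogeneous ADHM data}\}/G'
\]
is a projective variety, and the quotient map is a principal $G'$-bundle. The
action
\[
(q,Q)\cdot p=(qx,\ q^{-1}y,\ z,\ qx',\ q^{-1}y',\ z',\ iQ^{-1},\ Qj)
\]
of $\T$ preserves \eqref{eq:rel} and $\theta$-stability, and commutes with $G'$.
So it descends to $\Gb$.

\begin{lemma}\label{lem:open}
If $m$ is stable, then $\widehat m$ is $\theta$-stable. The map
$m\mapsto\widehat m$ induces a $\T$-equivariant open embedding
$\G\hookrightarrow\Gb$.
\end{lemma}

\begin{proof}
Let $S$ be a proper nonzero subrepresentation of $\widehat m$. Since $z=z'=1$,
we have $S_0\subset S_1\subset S_2$. If one of these inclusions is strict, then
$\theta(\dim S)>0$. Otherwise $S_0=S_1=S_2$ is preserved by $X$ and $Y$. In that
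case $S_\infty=0$, since $S_\infty\neq0$ would give $\gamma(W)\subset S_0$ and
hence $S=\widehat m$. So $\theta(\dim S)=\dim S_0>0$.

On the open set where $z$ and $z'$ are invertible, a unique element of
$\GL(U_1)\times\GL(U_2)$ makes $z=z'=1$, and then \eqref{eq:rel} reads $x'=x$,
$y'=y$, $[x,y]+ij=0$. This open set of homogeneous data is therefore
$G'\times^G\mathbf M$, with $G$ embedded diagonally. Its open subset
$G'\times^G\mathbf M^{\mathrm{st}}$ consists of $\theta$-stable data and has
quotient $\G$. Equivariance is clear from the formulas.
\end{proof}

\subsection{The graph as a zero scheme}
Put
\begin{gather*}
C^0=\Hom(V,U_0),\qquad C^2=\Hom(V,U_2),\\
C^1=\Hom(V,U_1)^{\oplus2}\oplus\Hom(W,U_2)\oplus\Hom(V,W).
\end{gather*}
For a stable datum $m$ and a $\theta$-stable homogeneous datum $p$, define maps
$C^0\xrightarrow{\sigma}C^1\xrightarrow{\tau}C^2$ and a vector $s\in C^1$ by
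\begin{align*}
\sigma(\xi)&=(x\xi-z\xi X,\ \ y\xi-z\xi Y,\ \ -z'z\xi\gamma,\ \ j\xi),\\
\tau(A,B,I,J)&=x'B-y'A+z'(AY-BX)+I\delta+iJ,\\
s&=(0,\ 0,\ -i,\ \delta).
\end{align*}
Then $\tau(s)=0$, and
\[
\tau\sigma(\xi)=(x'y-y'x+ij)\xi+(z'x-x'z)\xi Y+(y'z-z'y)\xi X
-z'z\xi\big([X,Y]+\gamma\delta\big)=0 .
\]

\begin{lemma}\label{lem:schur}
The map $\sigma$ is injective and the map $\tau$ is surjective. If
$s=\sigma(\xi)$, then $\xi$ is invertible and $p\simeq\widehat m$.
\end{lemma}

\begin{proof}
Suppose that $\sigma(\xi)=\epsilon s$ with $\epsilon\in\C$, that is,
\[
x\xi=z\xi X,\qquad y\xi=z\xi Y,\qquad z'z\xi\gamma=\epsilon i,\qquad
j\xi=\epsilon\delta .
\]
By \eqref{eq:rel} we also have $x'z\xi=z'x\xi=z'z\xi X$, and likewise for $y'$.
So $(\xi,z\xi,z'z\xi,\epsilon)$ is a morphism $\widehat m\to p$. By Schur's
lemma it is zero if $\epsilon=0$ and invertible if $\epsilon=1$. This proves the
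first and last assertions.

Suppose that $\eta\colon U_2\to V$ annihilates $\im\tau$ under the trace
pairing, that is,
\[
\eta x'=X\eta z',\qquad\eta y'=Y\eta z',\qquad\delta\eta=0,\qquad\eta i=0 .
\]
By \eqref{eq:rel} we also have $\eta z'x=\eta x'z=X\eta z'z$, and likewise for
$y$. So $(\eta z'z,\eta z',\eta,0)$ is a morphism $p\to\widehat m$. It is not
invertible, so $\eta=0$ by Schur's lemma.
\end{proof}

Let $\T$ act trivially on $C^0$ and $C^2$, and on $C^1$ by
$(A,B,I,J)\mapsto(qA,q^{-1}B,IQ^{-1},QJ)$. The $C^k$ are then representations of
$G\times G'\times\T$, and $\sigma$, $\tau$, $s$ depend equivariantly on $(m,p)$.
So they descend to $\T$-equivariant bundles, bundle maps and a section on
$\G\times\Gb$. By Lemma \ref{lem:schur},
\[
\E:=\ker\tau/\im\sigma
\]
is a $\T$-equivariant vector bundle of rank $(2n^2+2nr)-2n^2=2nr$, and $s$
defines an invariant section of $\E$.

\begin{lemma}\label{lem:graph}
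The zero scheme $Z$ of this section is the graph $\Delta\subset\G\times\Gb$ of
the embedding $\G\hookrightarrow\Gb$.
\end{lemma}

\begin{proof}
For $p=\widehat m$ we have $s=\sigma(1)$. Together with Lemma \ref{lem:schur},
this shows that $Z$ and $\Delta$ have the same points. In particular, $Z$ lies
in the open set $\G\times\G$, where we may take $z=z'=1$. Over the scheme $Z$ we
have $s=\sigma(\xi)$ for a bundle map $\xi\colon\pr_1^*\V\to\pr_2^*\V$, which is
invertible by Lemma \ref{lem:schur}. The equation $s=\sigma(\xi)$ says that
$\xi$ carries the first family of ADHM data to the second. Hence $\pr_1=\pr_2$
as morphisms $Z\to\G$, so $Z$ is a closed subscheme of $\Delta$. As $\Delta$ is
reduced, $Z=\Delta$.
\end{proof}

\subsection{Equivariant K-theory of the Gieseker space}

\begin{prop}\label{prop:onto}
The homomorphism $\kappa$ is surjective.
\end{prop}

\begin{proof}
By \eqref{eq:excision}, it suffices to show that $[\F|_\G]\in\im\kappa$ for
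every $\T$-equivariant coherent sheaf $\F$ on $\Gb$.

The graph $\Delta$ lies in the smooth open set $\G\times\G$, where its
codimension $2nr$ equals the rank of $\E$. By Lemma \ref{lem:graph}, the section
$s$ is therefore regular, and its Koszul complex
\[
0\to\Lambda^{2nr}\E^*\to\dots\to\E^*\to\OO_{\G\times\Gb}\to\OO_\Delta\to0
\]
is exact. Every term is flat over $\Gb$, including $\OO_\Delta$, because
$\Delta\to\Gb$ is an open embedding. So the complex remains exact after
tensoring with $\pr_2^*\F$. Pushing forward along the proper map
$\pr_1\colon\G\times\Gb\to\G$ gives
\[
[\F|_\G]=\pr_{1*}\big(\omega\cdot[\pr_2^*\F]\big),\qquad
\omega:=\sum_{k=0}^{2nr}(-1)^k[\Lambda^k\E^*]\in K_\T(\G\times\Gb).
\]

The class $[\E^*]$ is associated with the virtual representation
$(C^1-C^0-C^2)^*$ of $G\times G'\times\T$. Taking associated bundles is a
homomorphism of $\lambda$-rings, so $\omega$ is also associated with a virtual
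representation. Every irreducible representation of $G\times(G'\times\T)$ is an
external tensor product. Hence $\omega$ is a finite sum
$\sum_l\kappa(f_l)\boxtimes\beta_l$ with $f_l\in\Sy$ and $\beta_l\in K_\T(\Gb)$.
The projection formula and flat base change now give
\begin{equation}\label{eq:formula}
[\F|_\G]=\sum_l\chi\big(\Gb,\ \beta_l\cdot[\F]\big)\,\kappa(f_l).
\end{equation}
The equivariant Euler characteristics in this sum lie in $\R$ because $\Gb$ is
projective. So the right-hand side belongs to $\im\kappa$.
\end{proof}

\begin{thm}\label{thm:main}
There is an isomorphism of $\R$-algebras
$K_\T(\G(n,r))\xrightarrow{\ \sim\ }\ZJM$ such that
\[
[\Lambda^k\V]\mapsto e_k(L_1,\dots,L_n),\qquad
[(\Lambda^n\V)^*]\mapsto L_1^{-1}\cdots L_n^{-1}.
\]
\end{thm}

\begin{proof}
By Propositions \ref{prop:hecke}, \ref{prop:kernel} and \ref{prop:onto}, the
maps $\kappa$ and $\pi$ induce isomorphisms
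\[
K_\T(\G)\xleftarrow{\ \sim\ }\Sy/\ker\ev\xrightarrow{\ \sim\ }\ZJM .
\]
The formulas record the images of $e_k$ and $e_n^{-1}$ on the two sides.
\end{proof}

\begin{rmk}
The proof does not require $\Gb$ to be smooth, or $\G$ to be dense in it, and
both can fail. For $n=r=1$, the variety $\Gb$ is the union of the diagonal and
$\ell\times\ell$ in $\mathbb P^2\times\mathbb P^2$, where $\ell$ is the line at
infinity.
\end{rmk}

\section{Application to the Hilbert scheme}\label{sec:app}

Let $\mathbf H_n$ be the Hecke algebra of $\mathfrak S_n$ over
$\Bbbk[q^{\pm1}]$, with Jucys--Murphy elements normalized by $L_1=1$. Let
$\C^\times$ act on $\mathbb A^2$ with weights $q$ and $q^{-1}$. For $\Bbbk=\C$,
the following statement is part of \cite[Corollary C]{KPS}.

\begin{cor}
The $\Bbbk[q^{\pm1}]$-algebras $K_{\C^\times}(\Hilb_n(\mathbb A^2))$ and
$Z(\mathbf H_n)^{\mathrm{JM}}$ are isomorphic.
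\end{cor}

\begin{proof}
We have $\G(n,1)\simeq\Hilb_n(\mathbb A^2)$ by \cite[Chapter 2]{Nak99}, and the
framing torus acts trivially on it. Also
$\mathbf H_{n,1}=\mathbf H_n[Q_1^{\pm1}]$, and its Jucys--Murphy elements are
those of $\mathbf H_n$ multiplied by $Q_1$. So for $r=1$, the two sides of
Theorem \ref{thm:main} are obtained from the two algebras in the statement by
adjoining $Q_1^{\pm1}$. Now set $Q_1=1$.
\end{proof}

\end{document}
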